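# Elliptic Quantum Billiard: Periodic Orbits at the Separatrix beyond the Ehrenfest Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The trace formula of the elliptic billiard is studied on the part of the energy surface that contains the separatrix. Earlier uniform treatments of this region lead to sums over non-periodic tori and carry no error bound. We prove a formula in closed form that uses only periodic and homoclinic orbits. At wavenumber $k$ it gives the contribution of the orbits with $n$ reflections with an error tending to zero for all $n\le k^{1/3-\delta}$. The tori that make $j$ excursions along the separatrix combine with their tunneling corrections into a single Bessel function of rank $j$. On logarithmic time scales this determines where the ordinary Berry-Tabor sum is valid. It holds up to twice the Ehrenfest time, fails at each integer multiple from the second on, and holds again in between. This explains why the length spectrum is so insensitive to the separatrix.

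## 1 Introduction

Trace formulas express a quantum spectrum through classical periodic motion. Isolated orbits enter with Gutzwiller's amplitudes [1], and the resonant tori of an integrable system with those of Berry and Tabor [2]. Both are derived for a fixed orbit and $k\to\infty$. At a separatrix this is a real restriction, because long resonant tori approach the separatrix exponentially fast. After a time of order $\log k$ quantum mechanics no longer resolves them from it.

The billiard in an ellipse is the standard example. Ayant and Arvieu [3] derived a quantization rule that is uniform across its separatrix. Waalkens, Wiersig and Dullin [4] inserted a uniform Maslov phase into the Berry-Tabor formula. To reproduce the states near the separatrix they had to sum over non-periodic tori, determined numerically for each energy. They left two questions open: how the variable Maslov phase can be represented by an orbit sum, and why the length spectrum hardly notices the separatrix. Sieber [5] arrived at the same non-periodic stationary points. Magner et al. [6] obtained a formula that is uniform in the eccentricity. These works give no error estimates, and the rigorous trace formula of Guillemin and Melrose [7] concerns fixed lengths.

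This paper addresses both questions. Theorem 2 evaluates the trace formula across the separatrix in closed form, with an error bound, for orbits whose length is a power of $k$. Theorem 3 locates the logarithmic times at which the ordinary formula breaks down.

Several ingredients are known. Quantization rules to all orders at a barrier top are due to März [8] and to Colin de Verdière and Parisse [9]. We derive the version we need by comparison with Weber's equation, in the manner of [10, 11]. Fixing the radial phase at infinity is the idea of the scattering approach to quantization [12]. Sums over homoclinic excursions appear heuristically in [13, 14]. Rigorous long-time results exist for wave packets at a barrier top [15] and for traces of hyperbolic maps [16]. The special functions that we meet are the kernels of the Voronoi summation formula, studied by Qi [17]. To our knowledge their role at a separatrix, and Theorems 2 and 3, are new.

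Section 2 collects the classical facts. Sections 3 and 4 treat the exact and the uniform WKB quantization. The trace formula is proved in Section 5 and applied to the length spectrum in Section 6. Section 7 concludes.

## 2 Classical mechanics

As in [4], the ellipse has major semi-axis 1 and foci $(\pm a,0)$, with $0<a<1$ fixed. Elliptic coordinates are given by $(x,y)=a(\cosh\rho\cos\phi,\sinh\rho\sin\phi)$, and the boundary is $a\cosh\rho_0=1$. The second constant of motion is $s=\kappa^2\in[0,1]$. The motion is rotational (type R) for $s>a^2$ and oscillatory (type O) for $s<a^2$.

We fix a weight $\chi\in C_c^\infty(0,1)$ with $\chi=1$ near $a^2$, and a compact interval $I\subset(0,1)$ whose interior contains its support. Constants may depend on $a$, $\chi$ and $I$. The symbol $\tilde O$ allows an extra power of $\log k$.

At unit momentum the actions of the quarter ellipse are proportional to
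$$A=\int_0^{\pi/2}(s-a^2\cos^2\phi)_+^{1/2}d\phi,\qquad B=\int_0^{\rho_0}(a^2\cosh^2\rho-s)_+^{1/2}d\rho .$$
Their sum $\Phi=A+B$ is regular at the separatrix. To see this, let $q(x)=\sqrt{(x^2-s)/(x^2-a^2)}$, so that $\Phi=\int_0^1\operatorname{Re}q\,dx$. The function $q-1$ is analytic in the upper half plane and is $O(x^{-2})$ at infinity. Its integral over the real axis therefore vanishes, and
$$\Phi(s)=1+\int_1^\infty(1-q(x))\,dx . \tag{1}$$

We parametrize the energy surface by the barrier integral divided by $\pi$,
$$\sigma(s)=\frac{s-a^2}{\pi}\int_0^\pi\frac{\cos^2t\;dt}{\sqrt{a^2\cos^2t+s\sin^2t}}=\frac{s-a^2}{2a}+O\big((s-a^2)^2\big).$$
It is analytic and has positive derivative. Primes on classical quantities denote $d/d\sigma$. Equation (1) and the expansion of the complete elliptic integrals at modulus one give
$$2\Phi=2+u\sigma+O(\sigma^2),\qquad 2A=W+\sigma-\sigma\log|\sigma|,\qquad W=2a+\sigma\log 8a+O(\sigma^2). \tag{2}$$
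Here $W$ is analytic, and
$$u=\log\frac{1+a}{1-a}$$
is the stability exponent per reflection of the orbit along the major axis.

Let $Q=A'/\Phi'$. Then $Q>1$ because $B'<0<\Phi'$, and
$$Q=u^{-1}\log(8a/|\sigma|)+O(|\sigma\log|\sigma||),\qquad -\sigma Q'\asymp1\quad\text{on } I. \tag{3}$$
Near $\sigma=0$ this follows from (2). It remains to check the sign of $Q'$ elsewhere. For $s>a^2$, $A$ is strictly concave and $\Phi$ is convex in $s$. For $s<a^2$, the quantities $2a\,\partial_sA$ and $2a\,\partial_s\Phi$ are the integrals of $(1-sa^{-2}\sin^2t)^{-1/2}$ over $[0,\pi/2]$ and $[0,\arcsin a]$. The logarithmic $s$-derivative of this integrand increases with $t$, so their ratio has positive derivative.

For integers $n\equiv j \pmod 2$ put
$$L=2n\Phi-2jA,\qquad L'=2\Phi'(n-jQ).$$
For $n,j\ge1$ there is at most one zero $\sigma_\tau$ of $L'$ on each side of the separatrix. A positive zero is a resonant torus of type R with $n$ reflections and $(n-j)/2$ revolutions. For even $n$, a negative zero is a resonant torus of type O with $n$ reflections and winding number $1-j/n$. We call these the tori $\tau$ of the pair $(n,j)$; repetitions are included. Their length is $L(\sigma_\tau)$, and $L''(\sigma_\tau)$ has the sign of $\sigma_\tau$.

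For $n/j\to\infty$, equations (2) and (3) give
$$|\sigma_\tau|=8a\,e^{-nu/j}\big(1+O(|\sigma_\tau|n/j)\big),\qquad L=\ell-j\sigma_\tau+O(n\sigma_\tau^2),\qquad \ell=2n-2aj. \tag{4}$$
The limit $\ell$ is the length of $n$ traversals of the major axis, shortened by $2a$ for each of $j$ homoclinic excursions.

## 3 Exact quantum mechanics

The Dirichlet problem has a basis of eigenfunctions $F(\rho)G(\phi)$ with
$$G''+k^2(s-a^2\cos^2\phi)G=0,\qquad F''+k^2(a^2\cosh^2\rho-s)F=0,\qquad F(\rho_0)=0 .$$
Each has a pair of eigenvalues $(k_i,s_i)$ and two parities $\pi_x,\pi_y$. We study the weighted density of states
$$d_\chi(k)=\sum_i\chi(s_i)\,\delta(k-k_i).$$

The function $G$ is the Mathieu function $ce_m$ if $\pi_y=+$ and $se_m$ if $\pi_y=-$, and $\pi_x\pi_y=(-1)^m$. Its characteristic value defines a branch $s=s_m^\pm(k)$. On this branch the radial solution of the same parity is a radial Mathieu function of the first kind. As $\rho\to\infty$ it behaves like a multiple of $J_m(ka\cosh\rho)$ [18, §§28.20, 28.22].

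Let $H$ be the radial solution with $H\sim(\cosh\rho)^{-1/2}e^{i(ka\cosh\rho-\pi/4)}$ at infinity. Then $F\propto\operatorname{Re}(i^{-m}H)$. With $\Theta^{\rm ex}(s,k)=2\arg H(\rho_0)+\pi$, the exact eigenvalue condition is
$$f(k):=\Theta^{\rm ex}(s_m^\pm(k),k)-\pi m\in2\pi\mathbb Z. \tag{5}$$

Each level in (5) is crossed at most once. Indeed, $\partial_k(k^2s_m^\pm)=2ka^2\langle\cos^2\phi\rangle<2ka^2$, so the coefficient of the radial equation increases strictly with $k$. By Sturm's theorem the zeros of $F$ move inward with nonzero speed. Since $\arg H$ increases with $\rho$, we have $df/dk>0$ at every root of (5).

For $s\in I$ there is no turning point in $\rho\ge\rho_0$. The Liouville-Green expansion of $H$ is therefore uniform to all orders [19, Ch. 10], and (1) gives
$$\Theta^{\rm ex}\sim2k\Phi+\frac\pi2+k^{-1}\Phi_1(s)+k^{-3}\Phi_2(s)+\cdots \tag{6}$$
with analytic coefficients. The separatrix thus enters only through the angular equation.

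## 4 Uniform WKB quantization

With $z=\frac12+i\varepsilon$ define
$$g_+(\varepsilon)=\sqrt{2/\pi}\,\Gamma(z)\cos\frac{\pi z}2,\qquad g_-(\varepsilon)=-i\sqrt{2/\pi}\,\Gamma(z)\sin\frac{\pi z}2 .$$
For real $\varepsilon$ we have $g_\pm=e^{-i\gamma_\pm}$, where
$$\gamma_+=-\varepsilon\log2-2\arg\Gamma(\tfrac14+\tfrac{i\varepsilon}2),\qquad\gamma_-=\tfrac\pi2-\varepsilon\log2-2\arg\Gamma(\tfrac34+\tfrac{i\varepsilon}2).$$

We need three properties of these functions. First, Stirling's series gives
$$\gamma_\pm=\varepsilon-\varepsilon\log|\varepsilon|+\frac\pi4+c_\pm-\frac1{24\varepsilon}+O(\varepsilon^{-3}), \tag{7}$$
with $c_\pm=0$ for $\varepsilon>0$ and $c_\pm=\mp\pi/2$ for $\varepsilon<0$. The series may be differentiated. Second, the partial fraction series of the digamma function $\psi$ gives
$$-\varepsilon\gamma_\pm''(\varepsilon)\asymp\varepsilon^2/(1+\varepsilon^2). \tag{8}$$
Third, $g_\pm$ is analytic for $\operatorname{Im}\varepsilon<\frac12$, and
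$$|g_\pm(\varepsilon)|\le\big(C_0(1+|\varepsilon|)\big)^y\qquad\text{for } y=-\operatorname{Im}\varepsilon\ge0. \tag{9}$$
For $y\le2$ this follows from $|g_\pm|=1$ on the real axis and Stirling's formula. It extends to all $y$ by $g_\pm(\varepsilon-2i)=-z(z+1)g_\pm(\varepsilon)$.

**Proposition 1.** *For every $N$ there are functions*
$$\Theta=2k\Phi+\tfrac\pi2+O(k^{-1}),\qquad\varepsilon=k\sigma+O(k^{-1}),\qquad V=kW+O(k^{-1})$$
*with the following properties. The remainders are polynomials in $1/k$, with coefficients smooth on $I$ and analytic near $a^2$. Put*
$$\Xi_\pm=V+\varepsilon\log k-\tfrac\pi4+\gamma_\pm(\varepsilon).$$
*For large $k$ and $s$ in a neighborhood of $\operatorname{supp}\chi$, the pairs $(k_i,s_i)$ with $\pi_y=\pm$ correspond one-to-one, with error $O(k^{-N})$, to the solutions of*
$$(\Theta,\Xi_\pm)\in\{\pi(\mu,m):\ \mu,m\in\mathbb Z,\ \mu\equiv m \ (\mathrm{mod}\ 2)\}. \tag{10}$$

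*Proof.* All series below are truncated at a sufficiently high order $N'$. The function $\Theta$ is the truncation of (6).

Let $s$ be close to $a^2$. We solve
$$\big(\tfrac14\zeta^2+\tilde\sigma\big)\zeta_\phi^2+\tfrac12k^{-2}\{\zeta,\phi\}=s-a^2\cos^2\phi \tag{11}$$
in powers of $k^{-2}$, for an odd function $\zeta(\phi)$ and a constant $\tilde\sigma$. The braces denote the Schwarzian derivative. At $s=a^2$ the leading solution is $\zeta_0=2\sqrt{2a}\sin(\phi/2)$, $\tilde\sigma=0$. The linearization there is
$$(\eta,c)\mapsto\tfrac12\zeta_0\,\zeta_{0,\phi}\,(\zeta_0\eta)_\phi+c\,\zeta_{0,\phi}^2 .$$
On a small complex disc, take $\eta$ odd and analytic with bounded derivative. The map is then an isomorphism onto the bounded even analytic functions: the value at $\phi=0$ fixes $c$, and one integration gives $\eta$.

The implicit function theorem yields the leading solution, analytic in $s$. The higher coefficients solve the linearized equation on slightly smaller discs. Between the disc and $\phi=\pi/2$ there is no turning point, so all coefficients continue to $\pi/2$ as solutions of regular first order equations. Integration between the turning points shows that $\tilde\sigma=\sigma+O(k^{-2})$. We put $\varepsilon=k\tilde\sigma$.

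Let $U_\pm$ be the even and odd solutions of $U''+(t^2/4+\varepsilon)U=0$. By (11), the function $G=\zeta_\phi^{-1/2}U_\pm(\sqrt k\,\zeta)$ solves the angular equation with $s$ perturbed by a function of size $O(k^{-N'})$. Kummer's asymptotic formula [18, §13.7] gives the exact relation $U_\pm\propto\operatorname{Re}(e^{i\delta_\pm}U^{\rm out})$, where
$$U^{\rm out}\sim t^{-1/2}e^{i(t^2/4+\varepsilon\log t)},\qquad2\delta_+=\gamma_+-\tfrac\pi4,\qquad2\delta_-=\gamma_--\tfrac{5\pi}4 .$$

Beyond the turning point, $U^{\rm out}$ has a uniform Liouville-Green expansion from infinity. For its leading term we use
$$\int^\zeta(\tfrac14\zeta^2+\sigma)_+^{1/2}d\zeta=\tfrac14\zeta^2+\sigma\log\zeta+\tfrac12(\sigma-\sigma\log|\sigma|)+o(1),\qquad\zeta\to\infty,$$
with lower limit $0$. At $\zeta(\pi/2)$ this integral equals $A$. Hence near $\pi/2$ we have $G\propto\vartheta_\phi^{-1/2}\cos\vartheta$, where
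$$2\vartheta(\pi/2)=V+\varepsilon\log k+2\delta_\pm+O(k^{-N'})$$
and $V$ has the stated form.

The expansion of $\vartheta_\phi$ is the WKB momentum of the angular equation, which is symmetric about $\pi/2$. Up to the order of truncation, the Neumann or Dirichlet condition at $\pi/2$ therefore reads $e^{2i\vartheta}=\pi_x$. Equivalently,
$$e^{i\Xi_\pm}=\pi_x\pi_y. \tag{12}$$
For small $\sigma$ we have $\partial_\sigma\Xi_\pm/k=\log\big(k/(1+|\varepsilon|)\big)+O(1)\ge1$. By Sturm comparison, the perturbation of $s$ can be bracketed between constant shifts of size $O(k^{-N'})$. So the exact angular eigenvalues correspond one-to-one to the roots of (12), with error $O(k^{-N'})$.

Away from $\sigma=0$ the ordinary WKB rule holds to all orders [19, Chs. 10, 11]. It is (12) with $\Xi_\pm=2kA+c_\pm+O(k^{-1})$, where the remainder is a power series in $1/k$ that does not depend on the parity. By (2) and (7) our $\Xi_\pm$ has the same form there. On the overlap the two series agree to the order of truncation, since they locate the same $O(1/k)$-dense set of eigenvalues. We may therefore cut off the corrections to $\varepsilon$ and extend $V$ so that (12) holds on all of $I$.

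Finally we follow $\Theta$ along a branch $\Xi_\pm=\pi m$. In the variables $(k,\sigma)$, and dropping the index $\pm$, we have
$$\Theta_k=2\Phi+O(k^{-2}),\qquad\Theta_\sigma=2k\Phi'+O(k^{-1}),$$
$$\Xi_k=W+\sigma+\sigma(\log k+\gamma'(\varepsilon))+\tilde O(k^{-2})=2A+O(k^{-1}). \tag{13}$$
Along the branch, $d\Theta/dk=J/\Xi_\sigma$ with
$$J=\Theta_k\Xi_\sigma-\Theta_\sigma\Xi_k .$$
Near the separatrix $k/\Xi_\sigma$ is small, so $d\Theta/dk\ge1$. Elsewhere $d\Theta/dk$ tends to $2(\Phi-A/Q)>2B$. It is thus bounded below by a positive constant. The approximate version of $f$ in (5) differs from the exact one by $O(k^{1-N'})$, and the exact one crosses each level at most once. This gives the correspondence. ∎

To leading order,
$$\Xi_\pm=2kA\mp\arctan e^{-\pi\varepsilon}-\big[\arg\Gamma(\tfrac12+i\varepsilon)-\varepsilon\log|\varepsilon|+\varepsilon\big].$$
The arctangent is the effective Maslov phase of [4]. The bracket appears in [3, 5] but not in [4]. It is essential for the closed forms below.

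## 5 The Berry-Tabor trace formula

The lattice (10) has covolume $2\pi^2$, and $J>0$. By Poisson summation, the weighted density of its solutions is $\sum_{n\in\mathbb Z}D_n(k)$, where
$$D_n=\sum_{j\equiv n\,(2)}I_{n,j},\qquad I_{n,j}=\frac1{2\pi^2}\sum_\pm\int\chi\,J\,e^{i\Omega}\,d\sigma,\qquad\Omega=n\Theta-j\Xi_\pm. \tag{14}$$
The term $D_n=\overline{D_{-n}}$ belongs to $n$ reflections, and $I_{0,0}$ is the mean density.

Three kinds of terms will appear. The unstable orbit contributes, for even $n$, its Gutzwiller term
$$\mathcal U_n=\frac{e^{i(2nk+n\pi/2)}}{\pi\sinh(nu/2)},$$
and we put $\mathcal U_n=0$ for odd $n$. A torus contributes its Berry-Tabor term
$$\mathcal T_\tau=\nu_\tau\,\frac{2\chi\Phi'L}{\pi^2j}\sqrt{\frac{2\pi k}{|L''|}}\;e^{i(kL+n\pi/2+(\pi/4)\operatorname{sgn}\sigma_\tau)}.$$
This is evaluated at $\sigma_\tau$, with $\nu_\tau=1$ for type R and $\nu_\tau=(-1)^{j/2}$ for type O.

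The new term is homoclinic. Put
$$x_j=8ak\,e^{-nu/j},\qquad X_j=x_j^{\,j}.$$
By (4), $x_j$ is the distance of the tori from the separatrix in quantum units. Define
$$\mathcal H_{n,j}=\frac{2u\ell}{\pi j}\,e^{i(k\ell+n\pi/2+j\pi/4)}\,\mathcal K_j(X_j),\qquad\mathcal K_j(X)=\frac1{4\pi}\int_{-\infty}^\infty X^{-i\varepsilon}\big(g_+^j+g_-^j\big)\,d\varepsilon. \tag{15}$$
The integral converges as an improper integral, by (7) and integration by parts. Up to normalization, $\mathcal K_j$ is the Bessel kernel of rank $j$ with trivial parameters [17]. The standard inverse Mellin transforms of $\Gamma(z)e^{-i\pi z/2}$ and $\Gamma(z)^2\cos\pi z$ give
$$\mathcal K_1(X)=\sqrt{X/2\pi}\;e^{-iX},\qquad\mathcal K_2(X)=-\sqrt X\;Y_0(2\sqrt X). \tag{16}$$

**Theorem 2.** *Let $Z=k^{1/5}$.*

*(a) Uniformly for $1\le n\le k^{1/3}$,*
$$D_n=\mathcal U_n+\sum_{j:\,x_j\le Z}\mathcal H_{n,j}+\sum_{j:\,x_j>Z}\ \sum_{\tau}\mathcal T_\tau\,e^{ij/(24k\sigma_\tau)}+\tilde O\big(n^{-1/2}k^{-1/10}+n^{3/2}k^{-1/2}\big). \tag{17}$$
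*The sums run over $j\ge1$ with $j\equiv n \pmod 2$, and over the tori $\tau$ of $(n,j)$.*

*(b) Fix $p$ and $M$, and take $N$ in Proposition 1 large enough. Let $h$ have a smooth Fourier transform supported in $[-T,T]$, with $1\le T\le k^p$. Assume that this transform and each of its derivatives are bounded independently of $T$. Then, with $C$ independent of $T$,*
$$h*d_\chi(k)=h*I_{0,0}(k)+\sum_{0<|n|\le CT}h*D_n(k)+O(k^{-M}). \tag{18}$$

The convolutions on the right of (18) may be restricted to wavenumbers in $[k/2,2k]$. Suppose $\|h\|_{L^1}=O(1)$. Inserting (17) into (18) then gives the smoothed density with error $\tilde O(T^{1/2}k^{-1/10}+T^{5/2}k^{-1/2})$. This tends to zero for $T\le k^{1/5-\delta}$, while the mean density has order $k$ and a single short torus contributes order $k^{1/2}$. With $p>1$, the integral form (18) also holds below the mean level spacing.

*Proof.* We call a contribution negligible if its sum over $j$ is smaller than every power of $k$.

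For $j\ne0$ we use the identity $jJ=\Theta_\sigma\Omega_k-\Theta_k\Omega_\sigma$ and integrate the second term by parts. With (13) this gives
$$I_{n,j}=\frac1{2\pi^2j}\sum_\pm\int\alpha\,e^{i\Omega}d\sigma,\qquad\alpha=\chi\Theta_\sigma\Omega_k-i(\chi\Theta_k)_\sigma=2k\chi\Phi'L+O(n+|j|). \tag{19}$$

Let $\beta\in C_c^\infty(-2,2)$ equal 1 on $[-1,1]$, and let $C_1$ be a large constant. Put $Z_j=C_1Z$ if $j=0$, or if $j\ge1$ and $x_j\le Z$. Otherwise put $Z_j=Z/C_1$. We split each integral into a *core*, with the factor $\beta(\varepsilon/Z_j)$, and $O(\log k)$ smooth dyadic *blocks* $|\sigma|\asymp\lambda$ with $k\lambda\gtrsim Z$.

**Step 1: the blocks.** On a block, (2) and (7) give
$$\Omega=kL+\frac{n\pi}2-jc_\pm+\frac j{24k\sigma}+O\Big(\frac{|j|}{(k\lambda)^3}\Big)+\tilde O\Big(\frac{n+|j|}k\Big).$$
The remainders obey the same bounds after any number of derivatives $\lambda\partial_\sigma$. The amplitude and its scaled derivatives are $\tilde O(k(n+|j|))$.

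Let $\mu=|j|+\min|n-jQ|$, with the minimum taken over the block. Since $\lambda Q=O(1)$, we have $n\lambda\lesssim\mu$. By (2) it follows that $\lambda^{i-1}|L^{(i)}|\lesssim\mu$ for all $i\ge1$.

If $|n-jQ|\ge c|j|$ on the block, then $|L'|\gtrsim\mu$. Each integration by parts gains a factor $(k\lambda\mu)^{-1}$, and the block is negligible. This covers all $j\le0$ and all $j>n$, because $Q>1$. By (3) it also covers all $j\ge1$ with $x_j\le Z$.

In the remaining blocks, (3) shows that $L'$ has a nearby zero $\sigma_\tau$ with $|L''|\asymp j/\lambda$. Here $n/\log k\lesssim j\le n$ and $x:=k|\sigma_\tau|\ge Z/2$, so the core cutoff vanishes near $\sigma_\tau$. We apply the method of stationary phase [20, Ch. VIII] with large parameter $jx$.

The term $j/(24k\sigma)$ has size $x^{-2}$ relative to this parameter. It changes the critical point and the Hessian by relative amounts $O(x^{-2})$. It changes the critical value by $j/(24k\sigma_\tau)+O(jx^{-3})$. The sum over parities gives a factor $2$ for $\sigma>0$ and $2\cos(j\pi/2)$ for $\sigma<0$. We obtain $\mathcal T_\tau e^{ij/(24k\sigma_\tau)}$ with error
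$$\tilde O\Big(\sqrt{\frac xj}\,\Big[\frac1{jx}+\frac1{x^2}+\frac j{x^3}+\frac nk\Big]\Big).$$
The second term in the bracket is the geometric mean of the first and third. There are at most $n$ values of $j$, and $Z/2\le x\lesssim k$. The total error is therefore
$$\tilde O\big(n^{-1/2}Z^{-1/2}+n^{3/2}Z^{-5/2}+n^{3/2}k^{-1/2}\big),$$
which is the remainder in (17).

**Step 2: the phase in the core.** We use $\varepsilon$ as integration variable and put $X=(8ak)^je^{-nu}$. By (2),
$$e^{i\Omega}=e^{i(k\ell+n\pi/2+j\pi/4)}\,X^{-i\varepsilon}\,g_\pm(\varepsilon)^j\,e^{i\omega(\varepsilon)}. \tag{20}$$
The function $\omega$ is real on the real axis and analytic for $|\varepsilon|\le3C_1Z$. There it satisfies
$$\omega=O\big((n+|j|)Z^2/k\big),\qquad\omega'=O\big((n+|j|)Z/k\big).$$

**Step 3: cores without stationary points.** Let $j\ge1$ and $x_j>Z$. For $\varepsilon=t-iy$ with $y\ge0$ and $|\varepsilon|\le3Z_j$, equations (9) and (20) give
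$$|e^{i\Omega}|\le\big(2C_0(1+|\varepsilon|)/x_j\big)^{jy}\le e^{-jy},$$
provided $C_1$ is large. We used $(n+j)Z/k=o(j)$ to bound $e^{i\omega}$.

The amplitude contains $\gamma'$, but $\gamma'g^j=ig'g^{j-1}$ is analytic in this region. By Cauchy's estimate for $g'$, the whole integrand without the cutoff is at most $e^{-jy}$ times a polynomial in $k$, $n$ and $j$.

Extend $\beta(t/Z_j)$ to complex $\varepsilon$ by its Taylor polynomial of degree $m$ in $y$. The $\bar\partial$-derivative of the extension is $O(y^mZ^{-m-1})$. Apply Stokes' theorem to the strip $0\le y\le\log^2k$. Apart from polynomial factors, the lower edge contributes $e^{-j\log^2k}$ and the interior contributes $(jZ)^{-m}$. Since $m$ is arbitrary, these cores are negligible.

For $j\le-1$ we shift upward instead. We use $1/g(\varepsilon)=\overline{g(\bar\varepsilon)}$ and $X\le(8ak)^{-|j|}$, and the same argument applies.

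**Step 4: the homoclinic cores.** Let $j\ge1$ and $x_j\le Z$, so that $j\lesssim n/\log k$. By (13) and (19),
$$\alpha\,e^{i\omega}d\sigma=(u\ell+b(\varepsilon))\,d\varepsilon ,$$
where the supremum and total variation of $b$ on the core are $\tilde O(n^2Z^2/k)$. To bound the contribution of $b$ we estimate $\int X^{-i\varepsilon}g_\pm^j\,d\varepsilon$ over an arbitrary subinterval of the core.

For $1/Z\le|\varepsilon|\le2C_1Z$, (8) shows that the second derivative of the phase has modulus $\gtrsim j/Z$. Van der Corput's lemma [20, Ch. VIII] bounds the integral by $O(1/Z+\sqrt{Z/j})=O(\sqrt{Z/j})$.

If $j\le nu/(4\log k)$ there is a better bound. The first derivative of the phase is $nu-j\log(8ak)-j\gamma'$. It is at least $nu/2$, because $\gamma'$ is bounded above, and it is monotone on each half line. The integral is then $O(1/n)$.

The total contribution of $b$ is thus
$$\tilde O\Big(\frac{n^2Z^2}k\Big[\sum_{j>nu/(4\log k)}\frac{Z^{1/2}}{j^{3/2}}+\frac1n\sum_{j\le n}\frac1j\Big]\Big)=\tilde O\big(n^{3/2}k^{-1/2}\big).$$

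In the term with $u\ell$ we remove the cutoff. For $|\varepsilon|\ge C_1Z$ the derivative of the phase is $j(\log(|\varepsilon|/x_j)+O(\varepsilon^{-2}))\ge j$, and its $i$-th derivative is $O(j|\varepsilon|^{1-i})$ for $i\ge2$. Integration by parts on dyadic intervals shows that the change is negligible. What remains is $\mathcal H_{n,j}$.

**Step 5: the unstable orbit.** Let $j=0$, so that $n$ is even. On the core,
$$J\,e^{i\omega}d\sigma=\big(2\log(8ak)-2au+2\gamma_\pm'(\varepsilon)+b(\varepsilon)\big)\,d\varepsilon .$$
Now the supremum and variation of $b$ are $\tilde O(nZ^2/k)$. Integrated against $e^{inu\varepsilon}$, it contributes $\tilde O(Z^2/k)$.

The constants contribute negligibly, and the cutoff can be removed at negligible cost. By the duplication formula, $\gamma_+'+\gamma_-'=-2\operatorname{Re}\psi(\frac12+i\varepsilon)$. By Gauss's integral for $\psi$, the Fourier transform of this function at $t>0$ is $\pi/\sinh(t/2)$. Taking $t=nu$ gives $\mathcal U_n$. This proves (a).

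**Step 6: smoothing.** We have $|h(k)|+|h'(k)|\lesssim T^2(1+|k|)^{-m}$ for every $m$. We may therefore insert a smooth cutoff to wavenumbers $k'\in[k/2,2k]$. By Proposition 1 we may then replace the spectrum by the solutions of (10), with error $O(k^{-M})$. Poisson summation gives (14), and it remains to discard the terms with $n>CT$.

For $j>n\ge0$, Steps 1 and 3 need no bound on $n$. They give $I_{n,j}=O((kj)^{-m})$ for every $m$. This also disposes of $I_{0,j}$ for $j\neq0$.

For $j\le n$ we have $L=2nB+2(n-j)A\ge c(n+|j|)$ on $I$. At fixed $\sigma$,
$$\Omega_k=L+O((n+|j|)/k),\qquad\partial_k^i\Omega=O((n+|j|)k^{1-i})\quad(i\ge2),\qquad\partial_k^iJ=\tilde O(k^{1-i}).$$
If $n>CT$ with $C$ large, the phase $\Omega-k't$ is non-stationary in $k'$ for all $|t|\le T$. Each integration by parts gains $(k(n+|j|))^{-1}$. So the Fourier transform of the cut-off $I_{n,j}$ is negligible on $[-T,T]$, also after summation over $n$. This proves (b). ∎

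Formula (15) is the orbit sum that represents the variable Maslov phase. Write $g_\pm=\mathsf t\pm\mathsf r$. Then $|\mathsf t|^2=(1+e^{-2\pi\varepsilon})^{-1}$ and $|\mathsf r|^2=(1+e^{2\pi\varepsilon})^{-1}$ are the transmission and reflection probabilities of the barrier, and
$$\tfrac12(g_+^j+g_-^j)=\sum_{l\ \rm even}\binom jl\mathsf r^l\,\mathsf t^{j-l}.$$
The pure terms $\mathsf t^j$ and $\mathsf r^j$ correspond to the tori of type R and O. The mixed terms are closed paths that tunnel or scatter at the barrier, of the kind proposed in [4]. All of them are summed in $\mathcal K_j$, whose argument is fixed by classical data.

## 6 The length spectrum

We now compare $D_n$ with the ordinary Berry-Tabor-Gutzwiller sum
$$D_n^{\rm BT}=\mathcal U_n+\sum_j\sum_\tau\mathcal T_\tau .$$
We define the Ehrenfest time, counted in reflections, by $n_E=u^{-1}\log k$.

With $x=X^{1/j}$, the stationary phase approximation of (15) is
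$$\mathcal K_j^{\rm sp}(X)=\sqrt{\frac x{2\pi j}}\Big(e^{-i(jx+(j-1)\pi/4)}+\frac{1+(-1)^j}2\,e^{i(jx+(j-1)\pi/4)}\Big).$$
Put $\Delta_j=\mathcal K_j-\mathcal K_j^{\rm sp}$. By (16),
$$\Delta_1\equiv0 .$$

For fixed $j\ge2$ and $x\ge1$, the arguments of Steps 1 and 3 give $\Delta_j=O(x^{-1/2})$. For $x\le1$ we move the contour to $\operatorname{Im}\varepsilon=1$, where the integrand is $O(X(1+|\varepsilon|)^{-j})$. This crosses a pole of order $j$ at $i/2$, so
$$\mathcal K_j=O\big(X^{1/2}(1+|\log X|)^{j-1}\big).$$
On the other hand, $|\mathcal K_j^{\rm sp}|\asymp x^{1/2}$ for small $x$. Hence
$$\Delta_j=O\big(\min(x^{1/2},x^{-1/2})\big),\qquad\Delta_j(X)\ne0\ \text{ for all small } X>0. \tag{21}$$

**Theorem 3.** *Fix $C$ and let $1\le n\le Cn_E$. Then*
$$D_n-D_n^{\rm BT}=\sum_{\substack{j\ge2,\ j\equiv n\,(2)\\ x_j\le Z}}\frac{2u\ell}{\pi j}\,e^{i(k\ell+n\pi/2+j\pi/4)}\Delta_j(X_j)+\tilde O(k^{-1/10}). \tag{22}$$

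*(a) Suppose $|n/n_E-j|\ge\delta$ for all $j\ge2$ with $j\equiv n \pmod 2$. Then $D_n-D_n^{\rm BT}=O(k^{-c})$ for some $c=c(\delta,C)>0$. In particular this holds for all $n\le(2-\delta)n_E$.*

*(b) Fix $j\ge2$ and $X>0$. Let $n\to\infty$ with $n\equiv j \pmod 2$, and define $k$ by $(8ak)^j=Xe^{nu}$, so that $n=jn_E+O(1)$. Then*
$$|D_n-D_n^{\rm BT}|=\frac4\pi|\Delta_j(X)|\log k+O(1).$$
*This is unbounded for all small $X$.*

*Proof.* Start from (17). Omitting the factors $e^{ij/(24k\sigma_\tau)}$ costs $\tilde O(Z^{-1/2})$.

The indices $j$ with $x_j\le Z$ are bounded, since $n\le Cn_E$. At their tori, (2) and (4) give $2\Phi'=u+O(\sigma_\tau)$ and $L''=j/\sigma_\tau+O(n)$, together with
$$kL=k\ell\mp jx_j+\tilde O(Z^2/k).$$
So $\sum_\tau\mathcal T_\tau$ equals $\mathcal H_{n,j}$ with $\mathcal K_j$ replaced by $\mathcal K_j^{\rm sp}$, up to $\tilde O(Z^{5/2}/k)$. Since $\Delta_1=0$, this proves (22).

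Next, $x_j=8a\,k^{1-n/(jn_E)}$. In case (a) every exponent is bounded away from zero, and (21) applies. In case (b) the same is true for all indices except the chosen one. For that index $X_j=X$ and $u\ell=2j\log k+O(1)$. ∎

The corrections (22) oscillate with the homoclinic lengths $\ell$. The first one occurs at $\ell\approx(4/u)\log k$. There an R torus and an O torus merge into a single $Y_0$ term.

This accounts for the observation in [4], where $a=1/\sqrt2$, $e^u=3+2\sqrt2$ and the levels reach $k\approx450$. The tori closest to the separatrix in their table are those of type R with winding numbers $2/5$ and $3/7$. They have $x_1\approx k/1200$ and $k/40000$, so they lie inside the quantum layer around the separatrix. But both have $j=1$, and for $j=1$ stationary phase is exact.

Among the listed tori with $j\ge2$, the closest are the pair $(n,j)=(8,2)$, with $x_2\approx k/200$. Equation (4) gives their lengths as $13.172\mp0.010$, in agreement with the values $13.16$ and $13.18$ in [4]. The separatrix should thus first become visible near the end of the range of lengths studied there.

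## 7 Conclusions and outlook

Near the separatrix the trace formula of the elliptic billiard can be written in terms of periodic and homoclinic orbits, for lengths up to a power of the wavenumber. The reason is that the total action $\Phi$ is analytic across the separatrix. The only singular ingredient is then one ratio of gamma functions per homoclinic excursion, and the Mellin transform of their product is a Bessel function of higher rank. In rank one it coincides with the Berry-Tabor term. This postpones the breakdown of the ordinary formula from the Ehrenfest time to twice that time.

The result has three limits. The weight $\chi$ excludes the two ends of the energy surface, where the stable orbit and the whispering gallery orbits need their own uniform approximations [2, 5, 6]. The constants are not uniform as $a\to0$ or $a\to1$. Finally, individual levels are resolved by the integrals (14), but not by the closed form (17). At the Heisenberg time the corrections of order $n/k$ to the actions are no longer small and would have to be kept.

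We expect the same kernels to describe other separable systems with a nondegenerate separatrix, for instance the billiards in spheroids.

## References

[1] M. C. Gutzwiller, J. Math. Phys. **12** (1971) 343.

[2] M. V. Berry and M. Tabor, Proc. R. Soc. Lond. A **349** (1976) 101.

[3] Y. Ayant and R. Arvieu, J. Phys. A **20** (1987) 397.

[4] H. Waalkens, J. Wiersig and H. R. Dullin, *Elliptic quantum billiard*, Ann. Phys. **260** (1997) 50; chao-dyn/9612020.

[5] M. Sieber, *Semiclassical transition from an elliptical to an oval billiard*, J. Phys. A **30** (1997) 4563; chao-dyn/9611006.

[6] A. G. Magner et al., *Symmetry breaking and bifurcations in the periodic orbit theory I: Elliptic billiard*, Prog. Theor. Phys. **102** (1999) 551; nucl-th/9906023.

[7] V. Guillemin and R. Melrose, Adv. Math. **32** (1979) 128.

[8] C. März, Asymptotic Anal. **5** (1992) 221.

[9] Y. Colin de Verdière and B. Parisse, Commun. Math. Phys. **205** (1999) 459.

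[10] R. Y. S. Lynn and J. B. Keller, Commun. Pure Appl. Math. **23** (1970) 379.

[11] F. W. J. Olver, Phil. Trans. R. Soc. Lond. A **278** (1975) 137.

[12] E. Doron and U. Smilansky, Nonlinearity **5** (1992) 1055.

[13] A. M. Ozorio de Almeida, Nonlinearity **2** (1989) 519.

[14] L. Kaplan and E. J. Heller, Ann. Phys. **264** (1998) 171; chao-dyn/9809011.

[15] O. Lablée, *Semi-classical behaviour of Schrödinger's dynamics: revivals of wave packets on hyperbolic trajectory*, arXiv:1007.3660.

[16] F. Faure, Ann. Inst. Fourier **57** (2007) 2525; nlin/0610004.

[17] Z. Qi, *Theory of fundamental Bessel functions of high rank*, arXiv:1612.03553.

[18] *NIST Digital Library of Mathematical Functions*.

[19] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[20] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
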